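\documentclass[11pt]{elsarticle}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\P{{\mathbb P}}
\let\epsilon=\varepsilon
\newcommand{\eop}{\hfill$\Box$}
\newcommand{\psn}{{\rm psn}}

\begin{document}
\begin{frontmatter}
\title{On locating several faults by paths in graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\it $k$-separator} of a graph is a family of paths such that, for every edge $e$ and every set of at most $k$ other edges, some path contains $e$ and avoids the set. Testing these paths locates any $k$ faulty edges. A linear bound on the number of paths was known for $k=1$. We prove one for every $k$: each graph on $n$ vertices has a $k$-separator with $O(nk\log 2k)$ paths, while $K_n$ needs $\Omega(nk)$ for $k\le n$. More generally, for fixed $r$ and $k$, every $r$-uniform hypergraph has a $k$-separator made of $O(n^{r-1})$ tight paths. This order is best possible, and for $r\ge3$ the bound is new even when $k=1$.
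\end{abstract}

\begin{keyword}
path separation \sep group testing \sep cover-free families \sep tight paths \sep path covering \sep \MSC[2010]{05C38, 05C65, 05C70}
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The problem of finding a faulty element with few tests, all chosen in advance, goes back to R\'enyi~\cite{R}. When several elements may fail together, it leads to the superimposed codes of Kautz and Singleton~\cite{KS}, also known as cover-free families~\cite{EFF}. If arbitrary subsets may be tested, then $O(k^2\log m)$ tests locate $k$ faults among $m$ elements~\cite{DH}. In a network the elements are edges, and a test has to follow the network. This constrained problem was studied in~\cite{CKMS,HPWYC,SW}, where the tests are walks or connected subgraphs. Here the tests are paths, which never repeat a vertex, and the network is arbitrary.

Let $H$ be an $r$-uniform hypergraph, or {\it $r$-graph}, with $r\ge2$. A {\it tight path} is a sequence of at least $r$ distinct vertices in which any $r$ consecutive vertices form an edge of $H$. These are the edges of the path, and for $r=2$ we get the usual paths. For $k\ge1$, a {\it $k$-separator} of $H$ is a family of tight paths with the following property: for every edge $e$ and every set $F$ of at most $k$ other edges, some member contains $e$ and no edge of $F$. We write $\psn_k(H)$ for the least size of a $k$-separator. If at most $k$ edges are faulty, then the sound edges are exactly those lying on a fault-free member, so a $k$-separator locates all the faults.

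For a graph $G$, the number $\psn_1(G)$ is the path separation number of Balogh, Csaba, Martin and Pluh\'ar~\cite{BCMP}. They conjectured that it is $O(n)$ for graphs on $n$ vertices; a weaker version appears in~\cite{FKKLN}. Letzter~\cite{Le} obtained $O(n\log^*n)$, and Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} proved the conjecture with the bound $19n$. The constant was recently lowered to $10$ in~\cite{LXY} and to $7.75$ in~\cite{CNY}.

These results concern a single fault in a graph. For $k\ge2$, the best general bound we know of is $O(k^2n\log n)$. One gets it by splitting each test of a superimposed code into at most $n$ paths, using a theorem of Lov\'asz~\cite{L}. For $r\ge3$, the Tur\'an bound for tight paths of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} allows one to split a test greedily into $O(n^{r-1}\log n)$ tight paths, which gives $O(k^2n^{r-1}\log^2n)$. In this paper we remove all the factors $\log n$, and so determine the order of the worst case for every fixed $k$ and $r$.

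The {\it shadow} $\partial H$ is the family of $(r-1)$-sets that lie in an edge. The {\it degree} $\deg(\sigma)$ of $\sigma\in\partial H$ is the number of edges containing it. For an edge $e$, let $d(e)$ be the least degree of an $(r-1)$-subset of $e$. If $H$ has $n$ vertices then $|\partial H|\le\binom n{r-1}$.

We begin with a lower bound. An edge that is not itself a member of a $k$-separator lies on at least $k+1$ members, since otherwise we could form $F$ by taking another edge from each of them. As a tight path has at most $n-r+1$ edges, Fact~\ref{fact:lower} follows.

\begin{fact}\label{fact:lower}
If $H$ is an $r$-graph with $n\ge r$ vertices and $m$ edges, then $\psn_k(H)\ge m\cdot\min\{1,\frac{k+1}{n-r+1}\}$. In particular, for $k\le n-r$ the complete $r$-graph satisfies
$$\psn_k\big(K_n^{(r)}\big)\ge\frac{k+1}{r}\binom n{r-1}.$$
\end{fact}

Theorem~\ref{thm:main} is the main result. It shows that no $r$-graph needs more than $O_r(\log 2k)$ times this number of paths. We have not tried to optimize the constant, and for $r=2$, $k=1$ it is much worse than those quoted above.

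\begin{thm}\label{thm:main}
For all $r\ge2$ and $k\ge1$, every $r$-graph $H$ satisfies
$$\psn_k(H)\le 120\,r^2k\ln(r^2k)\,|\partial H|.$$
In particular, $\psn_k(G)\le 480\,nk\ln(4k)$ for every graph $G$ on $n$ vertices.
\end{thm}

\begin{cor}\label{cor:order}
For fixed $r\ge2$ and $k\ge1$, the maximum of $\psn_k(H)$ over all $r$-graphs $H$ on $n$ vertices is $\Theta(n^{r-1})$.
\end{cor}

Theorem~\ref{thm:dense} removes the factor $\log k$ when the degrees are somewhat larger than $k$. Together with Fact~\ref{fact:lower}, it gives $\psn_k(H)=\Theta(kn^{r-1})$ whenever $k\le n^{1-\epsilon}$ and every $(r-1)$-set of vertices has degree $\Omega(n)$.

\begin{thm}\label{thm:dense}
For every $r\ge2$ and $\epsilon\in(0,1]$ there is a constant $C$ such that, for all $k$, the following holds. If every member of $\partial H$ has degree at least $k^{1+\epsilon}$, then $\psn_k(H)\le Ck|\partial H|$.
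\end{thm}

The strategy comes from~\cite{BCMP}. To separate the edges of $K_n$, its authors superimpose a few randomly permuted copies of one path decomposition. Two edges rarely share a path in all the copies, and the exceptions are repaired with extra paths. We also borrow their device of cutting paths into pieces whose length is about the average degree.

The obstacle is that a permuted path of a general graph need not be a path of that graph. We therefore use a cover that is determined by an ordering of the vertices, and permute the ordering. The cover is built by an extension step for zigzag paths, adapted from~\cite{FJKMV}. The main new point is part (b) of Theorem~\ref{thm:cover}, which says that in {\it every} hypergraph this cover behaves almost like a randomly permuted decomposition of a complete graph.

\begin{thm}\label{thm:cover}
Every $r$-graph $H$ has a random family of at most $r|\partial H|$ tight paths, with repetitions allowed, such that
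\begin{itemize}
\item[(a)] every edge lies on exactly $r$ members, and
\item[(b)] any two distinct edges $e,f$ lie on a common member with probability at most $2r^2(1+\ln D)/D$, where $D=\max\{d(e),d(f)\}$.
\end{itemize}
\end{thm}

Part (a) is a covering version of Lov\'asz's theorem for hypergraphs. Theorem~\ref{thm:decomp} shows that the same construction also improves on the greedy bound for edge-disjoint paths.

\begin{thm}\label{thm:decomp}
The edges of every $r$-graph $H$ on $n$ vertices can be partitioned into $O_r(|\partial H|\sqrt{\log n})$ tight paths.
\end{thm}

Corollary~\ref{cor:order} is sharp, but we have not been able to decide whether the factor $\log k$ in Theorem~\ref{thm:main}, or the factor $\sqrt{\log n}$ in Theorem~\ref{thm:decomp}, is needed. We expect that neither is.

\begin{conjecture}\label{conj}
For every $r$ there is a constant $C$ such that every $r$-graph $H$ satisfies $\psn_k(H)\le Ck|\partial H|$ for all $k$, and has a partition into at most $C|\partial H|$ tight paths.
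\end{conjecture}

\section{Proofs}
\label{sec:proofs}

Throughout this section $N=|\partial H|$ and $h(x)=(1+\ln x)/x$. The function $h$ is decreasing for $x\ge1$. We prove Theorem~\ref{thm:cover} first, since the other proofs rely on it.

\subsection{Proof of Theorem~\ref{thm:cover}}
\label{sec:cover}

Place the vertices at independent uniformly random points of $(0,1)$, and identify each vertex with its position. The positions are distinct with probability $1$. List the vertices of an edge $e$ as $e_1<\dots<e_r$.

A {\it state} is a pair $(e,i)$, where $e$ is an edge and $i\in\{1,\dots,r\}$. When indices are shifted, $r+1$ means $1$ and $0$ means $r$. The {\it line} of the state $(e,i)$ is the pair
$$L(e,i)=(e\setminus\{e_i\},\,i).$$
There are at most $rN$ lines, and the states on one line differ only in their $i$-th vertex. We order the states on a line by increasing $i$-th vertex if $i$ is odd, and by decreasing $i$-th vertex if $i$ is even.

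A {\it move} leads from $(e,i)$ to $(f,i+1)$, where $(f,i)$ is a later state on the line of $(e,i)$. The move is {\it short} if $(f,i)$ is the very next state on this line.

\begin{lem}\label{lem:moves}
The edges met along any sequence of moves are the consecutive edges of a tight path.
\end{lem}

\noindent\textbf{Proof.} For an edge $e$, consider the union of open intervals
$$R(e)=(e_1,e_2)\cup(e_3,e_4)\cup\cdots,$$
where the last interval is $(e_{r-1},e_r)$ if $r$ is even and $(e_r,1)$ if $r$ is odd. No vertex of $e$ lies in $R(e)$. In a move from $(e,i)$ to $(f,i+1)$, the endpoint $e_i$ of one of these intervals is replaced by a point $f_i$ inside that interval. Hence $f_i\in R(e)$ and $R(f)\subseteq R(e)$.

It follows that $f_i\in R(g)$ for every edge $g$ met before $f$, so $f_i$ belongs to no such edge. Thus every move brings in a new vertex. Suppose that the sequence starts at $(e,i)$. Write down $e_i,\dots,e_r,e_1,\dots,e_{i-1}$, followed by the new vertices in order. The indices advance cyclically, so each move drops the earliest of the $r$ current vertices in this list. The list is therefore a tight path with the required edges.\eop

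\medskip

At most one short move leaves a given state, and at most one enters it. By Lemma~\ref{lem:moves}, no sequence of moves returns to its start. So the short moves partition the states into {\it chains}, and each chain gives a tight path. These paths form our family.

A chain ends at the last state of some line, so there are at most $rN$ chains. An edge has $r$ states, and they lie on different chains because a tight path does not repeat an edge. This proves (a).

\medskip

We turn to (b). Start at a state and follow its chain, either forwards or backwards. In both cases a step has the following form. It keeps $r-1$ vertices of the current edge and drops the remaining vertex $u$. It then searches from $u$ in a prescribed direction, without passing a kept vertex, for the nearest vertex that forms an edge with the kept ones. If the search fails, the walk stops.

The sets kept in the successive searches, including the last one, are different blocks of $r-1$ consecutive vertices of a tight path. In particular,
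\begin{equation}\label{eq:once}
\text{a given $(r-1)$-set is kept in at most one search of a walk.}
\end{equation}

Suppose that $e$ and $f$ lie on a common chain. Then the forward or the backward walk from some state $(e,i)$ reaches $f$. The vertex $v$ brought in at that step lies in $f\setminus e$. There are at most $2r^2$ choices for $i$, the direction of the walk and $v$. Fix one choice, and let $A$ be the event that this walk reaches $f$ by bringing in $v$. Put $\sigma=f\setminus\{v\}$ and $m=\deg(\sigma)\ge d(f)$.

Reveal the positions of all vertices except $v$. The $m-1$ vertices $y\ne v$ for which $\sigma\cup\{y\}$ is an edge cut $(0,1)$ into $m$ intervals, which we call {\it gaps}. Now run the walk from $(e,i)$, in the chosen direction, in the hypergraph $H-v$. This walk depends only on the revealed positions. By (\ref{eq:once}), it keeps $\sigma$ in at most one search. If it does so, let $u$ be the vertex dropped in that search. Then $u$ is one of the $m-1$ cutting points, and we let $I$ be the gap next to $u$ in the direction of the search. If it never keeps $\sigma$, let $I=\emptyset$.

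We claim that $A$ implies $v\in I$. If $A$ holds, then no search in $H$ before the one producing $f$ selects $v$, since the vertices of a tight path are distinct. Deleting a vertex that is not selected does not change the result of a search. So the walks in $H$ and in $H-v$ agree until they both begin the search that keeps $\sigma$. In $H$ this search finds $v$. Hence $v$ lies on the prescribed side of $u$, with no cutting point between them, and $v\in I$ as claimed.

The position of $v$ is uniform and independent of $I$, so $\P(A)$ is at most the expected length of the longest gap. For $m-1$ independent uniform points, this expectation is classically equal to $\frac1m(1+\frac12+\dots+\frac1m)$; see~\cite{DN}. Therefore
$$\P(A)\le h(m)\le h(d(f)).$$
Summing over the choices, $e$ and $f$ lie on a common chain with probability at most $2r^2h(d(f))$. The event is symmetric in $e$ and $f$, so its probability is also at most $2r^2h(d(e))$. This proves (b).\eop

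\subsection{Proof of Theorem~\ref{thm:main}}

Give each edge $e$ the {\it weight} $1/d(e)$, and charge this weight to an $(r-1)$-subset of $e$ of degree $d(e)$. A set $\sigma$ is charged at most $\deg(\sigma)$ times, each time by $1/\deg(\sigma)$. Hence
\begin{equation}\label{eq:weight}
\sum_{e\in E(H)}\frac1{d(e)}\le N.
\end{equation}
In particular, for every $x>0$ at most $xN$ edges have $d(e)<x$.

Theorems~\ref{thm:main} and~\ref{thm:dense} both follow from the next lemma.

\begin{lem}\label{lem:overlay}
Let $D_0\ge3k$, and let $\lambda\ge2$ be an integer such that
\begin{equation}\label{eq:cond}
\big(6r^2k\,h(D)\big)^{\lambda-1}\le D^{-3}\qquad\text{for all }D\ge D_0.
\end{equation}
Then $\psn_k(H)\le(2r\lambda k+2)N+|\{e: d(e)<D_0\}|$.
\end{lem}

\noindent\textbf{Proof.} A {\it round} consists of sampling the family of Theorem~\ref{thm:cover} and cutting its members into {\it pieces}, as follows. Go through the edges of a path in order, and finish the current piece as soon as its weight reaches $1$. Every piece is a tight path of weight less than $2$. All pieces of a path except possibly the last have weight at least $1$. By Theorem~\ref{thm:cover}(a) and (\ref{eq:weight}), the paths have total weight at most $rN$. So a round produces at most $2rN$ pieces.

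For each edge $e$, choose by a fixed rule one piece $P(e)$ that contains it. For $f\ne e$, let $p(e,f)$ be the probability that $f$ lies on $P(e)$. The bound on the weight of a piece, and Theorem~\ref{thm:cover}(b), give
\begin{equation}\label{eq:p}
\sum_{f\ne e}\frac{p(e,f)}{d(f)}\le2
\qquad\text{and}\qquad
p(e,f)\le2r^2h\big(\max\{d(e),d(f)\}\big).
\end{equation}

Carry out $t=\lambda k$ independent rounds, and let $P_1(e),\dots,P_t(e)$ be the pieces chosen for $e$. Call an edge $e$ with $d(e)\ge D_0$ {\it bad} if some other edge lies on $P_j(e)$ for at least $\lambda$ values of $j$.

Fix $e$ with $d(e)\ge D_0$ and an edge $f\ne e$. Write $p=p(e,f)$ and $D=\max\{d(e),d(f)\}$, so that $D\ge D_0\ge3k$. Using $\binom t\lambda\le(3t/\lambda)^\lambda$, then (\ref{eq:p}) and (\ref{eq:cond}), we see that the probability that $f$ lies on $P_j(e)$ for at least $\lambda$ values of $j$ is at most
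$$\binom t\lambda p^\lambda\le 3kp\,(3kp)^{\lambda-1}\le\frac{3kp}{D^3}\le\frac{p}{d(e)d(f)}.$$
We sum this over $f$ and apply the first part of (\ref{eq:p}). This shows that $e$ is bad with probability at most $2/d(e)$. By (\ref{eq:weight}), the expected number of bad edges is at most $2N$. Fix an outcome with at most $2N$ bad edges.

Take all the pieces from all the rounds. Add, as a path with one edge, every bad edge and every edge with $d(e)<D_0$. This family has at most the stated size.

To see that it is a $k$-separator, let $e$ be an edge and let $F$ be a set of at most $k$ other edges. If $e$ was added as a path, that path avoids $F$. Otherwise each edge of $F$ lies on $P_j(e)$ for at most $\lambda-1$ values of $j$. Since $k(\lambda-1)<t$, some $P_j(e)$ contains no edge of $F$.\eop

\medskip

It remains to choose the parameters. Put
$$a=r^2k,\qquad D_0=100\,a\ln a,\qquad \lambda=\lceil3\ln D_0\rceil+1.$$
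Since $a\ge4$ and $\ln\ln a\le0.37\ln a$, we have
$$1+\ln D_0=1+\ln100+\ln a+\ln\ln a\le5.5\ln a.$$
Consequently $\lambda\le16.5\ln a$.

Let $\gamma=3/(\lambda-1)$. Then $\gamma\le1/\ln D_0<1/2$, so $D_0^\gamma<3$ and the function $h(D)D^\gamma$ is decreasing for $D\ge D_0$. For all such $D$ we get
$$6a\,h(D)D^\gamma\le6a\,h(D_0)D_0^\gamma\le\frac{6a\cdot5.5\ln a\cdot3}{100\,a\ln a}<1.$$
Thus $6a\,h(D)\le D^{-\gamma}$, which is (\ref{eq:cond}). At most $D_0N$ edges have $d(e)<D_0$, so Lemma~\ref{lem:overlay} yields
$$\psn_k(H)\le(33rk\ln a+2+100\,a\ln a)N\le120\,a\ln a\cdot N.$$
This proves Theorem~\ref{thm:main}. Corollary~\ref{cor:order} follows from it and Fact~\ref{fact:lower}.\eop

\subsection{Proof of Theorem~\ref{thm:dense}}

Choose $D_1=D_1(r,\epsilon)\ge1$ such that $6r^2(1+\ln D)\le D^{\epsilon/6}$ for all $D\ge D_1$. Put
$$D_0=\max\{k^{1+\epsilon},D_1\},\qquad\lambda=\lceil9/\epsilon\rceil+1.$$
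For $D\ge D_0$ we have $k\le D^{1/(1+\epsilon)}\le D^{1-\epsilon/2}$. Hence $3k\le D$ and $6r^2k\,h(D)\le D^{-\epsilon/3}$, so the hypotheses of Lemma~\ref{lem:overlay} hold.

Every edge has $d(e)\ge k^{1+\epsilon}$. So an edge with $d(e)<D_0$ has $d(e)<D_1$, and there are at most $D_1N$ such edges. We conclude that $\psn_k(H)\le(2r\lambda k+2+D_1)N$.\eop

\subsection{Proof of Theorem~\ref{thm:decomp}}

We use the following result on signed series.

\begin{thm}[Banaszczyk~\cite{B}]\label{thm:ban}
There is an absolute constant $c$ with the following property. For any vectors $w_1,\dots,w_T\in{\mathbb R}^M$ of Euclidean norm at most $1$, there are signs $s_1,\dots,s_T\in\{-1,1\}$ such that $\|s_1w_1+\dots+s_jw_j\|_\infty\le c\sqrt{\ln(2MT)}$ for all $j\le T$.
\end{thm}

Fix any distinct positions for the vertices, and use the states and lines of Section~\ref{sec:cover}. List the edges in nondecreasing order of $e_1-e_2+e_3-\cdots$. This list agrees with the order on every line. In the space whose coordinates are the lines, define
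$$w(e,i)={\bf 1}_{L(e,i)}-{\bf 1}_{L(e,i-1)}.$$
We first choose an index $i(e)$ for each edge so that the sum of the vectors $w(e,i(e))$ over any initial segment of the list has $\ell_\infty$-norm at most an integer $B=O_r(\sqrt{\log n})$. This is done by the standard method of repeated halving.

Take $q$ with $2^q\ge|E(H)|$. Give each edge $e$ a multiset of $2^q$ indices from $\{1,\dots,r\}$, in which the multiplicities of any two indices differ by at most $1$. Let $\bar w(e)$ be the average of $w(e,i)$ over this multiset. Then $\|\bar w(e)\|_\infty\le2^{-q}$, so all initial sums of the $\bar w(e)$ have norm at most $1$.

When the multisets have size $2^j\ge2$, split each of them into pairs so that at most $r/2$ pairs consist of two different indices, and keep one index from each pair. This changes $\bar w(e)$ by
$$2^{-j}\sum\pm\big(w(e,i)-w(e,i')\big),$$
where the sum is over the pairs $\{i,i'\}$ with $i\ne i'$, and each sign records which index was kept. Apply Theorem~\ref{thm:ban} to these differences, divided by $2\sqrt2$ and listed in the order of their edges. Both their number and the dimension are at most $rn^r$. So the signs can be chosen to change every initial sum by $2^{-j}O_r(\sqrt{\log n})$. After $q$ halvings one index $i(e)$ remains for each edge. Summing the changes over $j$ gives the required bound $B$.

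Now give every line a stock of $B$ empty sequences, and go through the list of edges. At the edge $e$, with $i=i(e)$, take a sequence from the stock of $L(e,i-1)$, append the state $(e,i)$ to it, and put it in the stock of $L(e,i)$. The sizes of the stocks change by $w(e,i)$. By the choice of the indices, a sequence is always available.

If the sequence taken is not empty, its last state is $(g,i-1)$, where $(g,i-1)$ precedes $(e,i-1)$ on the same line. So appending $(e,i)$ is a move. By Lemma~\ref{lem:moves}, each nonempty sequence gives a tight path. There are at most $BrN$ sequences, and every edge was appended exactly once.\eop

\end{document}
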